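\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\RR}{\mathbb R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[The volume-preserving phase-field Willmore flow]{A short proof of well-posedness\\ for the volume-preserving\\ phase-field Willmore flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Colli and Lauren\c cot for the phase-field Willmore flow with prescribed volume. The solution is a limit of finite-dimensional gradient flows, and the energy identity supplies all the bounds needed. The sign conditions originally imposed on the potential turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

In a bounded open set $\Omega\subset\RR^N$, $1\le N\le 3$, whose boundary $\Gamma$ is smooth and has outer unit normal $\nu$, consider the system
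\begin{align}
\partial_t v-\Delta\mu+g'(v)\,\mu-\overline{g'(v)\,\mu}&=0 &&\text{in }(0,\infty)\times\Omega, \label{a1}\\
\mu&=-\Delta v+g(v) &&\text{in }(0,\infty)\times\Omega, \label{a2}\\
\nabla v\cdot\nu=\nabla\mu\cdot\nu&=0 &&\text{on }(0,\infty)\times\Gamma, \label{a3}\\
v(0)&=v_0 &&\text{in }\Omega. \label{a4}
\end{align}
A bar stands for the average over $\Omega$, and $g$ is the derivative of a potential, the model case being $g(r)=r^3-r$. The system describes the steepest descent in $L^2(\Omega)$, among functions with a given average, of
\[
E(w):=\frac12\int_\Omega\left[-\Delta w+g(w)\right]^2dx.
\]

After rescaling, $E$ is a diffuse-interface version of the Willmore energy of a hypersurface, and fixing the average amounts to fixing the enclosed volume. Du, Liu and Wang \cite{DLW04} used this energy to model vesicle membranes; its relation to the geometric problem is reviewed in \cite{BMO15}. Colli and Lauren\c cot proved in \cite{CL11} that \eqref{a1}--\eqref{a4} is well posed, and added an area constraint in \cite{CL12}. In the notation of the arXiv version of \cite{CL11}, they take $g=(j+\sigma)'$, where $j,\sigma\in\mathcal C^3(\RR)$, $j$ is convex, $j(0)=j'(0)=0$, and $\sigma''$ is bounded. They also impose the sign conditions $j+\sigma\ge0$ and $\inf_{r\in\RR} r g(r)>-\infty$. We only assume that
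\begin{equation}\label{a5}
g\in\mathcal C^2(\RR)\quad\text{and}\quad g'\ge-L\ \text{ for some }L\ge0,
\end{equation}
which holds in their setting with $L=\|\sigma''\|_\infty$. For $\alpha\in\RR$, put
\[
W:=\{w\in H^2(\Omega):\nabla w\cdot\nu=0\text{ on }\Gamma\},\qquad
W_\alpha:=\{w\in W:\overline w=\alpha\}.
\]
The following statement contains \cite[Theorem~1]{CL11}, where the right-hand side of \eqref{a8} is $2E(v_0)$.

\begin{theorem}\label{th:main}
Assume \eqref{a5}, and let $\alpha\in\RR$ and $v_0\in W_\alpha$. Then \eqref{a1}--\eqref{a4} has exactly one solution such that, for every $T>0$,
\begin{equation}\label{a6}
v\in\mathcal C([0,T];L^2(\Omega))\cap L^\infty(0,T;W_\alpha),\qquad \mu\in L^2(0,T;W).
\end{equation}
Moreover,
\begin{gather}
t\longmapsto E(v(t))=\tfrac12\|\mu(t)\|_2^2\ \text{ is non-increasing on }[0,\infty),\label{a7}\\
\int_0^\infty\left\|-\Delta\mu+g'(v)\,\mu-\overline{g'(v)\,\mu}\right\|_2^2dt\le E(v_0).\label{a8}
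\end{gather}
\end{theorem}

The proof in \cite{CL11} discretizes time. It constructs a minimizer at each step, derives its Euler--Lagrange equation, proves regularity and uniform $H^2$ estimates for the discrete $\mu$, and applies a compactness theorem for discontinuous interpolants. We discretize space instead, so that the approximate problem is an ordinary differential equation. This is the classical Faedo--Galerkin method. It was applied to related membrane--fluid systems by Du, Li and Liu \cite{DLL07} and, with the Neumann eigenfunctions used below, by Wu and Yang \cite{WY22}. The elliptic inequality of Lemma~\ref{le:ell} is also known: it occurs for the quartic potential in the proof of \cite[Lemma~2.2]{CL12}, and a variant is used in \cite{CL11}.

Our contribution is to arrange these standard tools so that no further estimate is needed. The energy identity bounds the distance travelled in $L^2(\Omega)$, and this replaces the coercivity of $E$ for which the sign conditions were made. No derivative of the approximate $\mu$ is estimated, because the regularity of $\mu$ can be read off the limit equation. Uniqueness rests on an $L^2$ Gronwall argument, as in \cite{CL11}, but the nonlinear terms are grouped into a square and two Taylor remainders. Finally, \eqref{a7} is deduced from uniqueness by the usual device of restarting the flow, so that convergence of the energies at positive times is never required.

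Section~\ref{sec:ex} constructs a solution satisfying \eqref{a6} and \eqref{a8}. Section~\ref{sec:un} proves uniqueness and \eqref{a7}.

\section{Existence}\label{sec:ex}

\subsection{The energy functional}\label{sec:en}

Write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\Omega)$ and $A$ for $-\Delta$ with domain $W$. We use the following textbook facts (see \cite[Chapters~6 and~9]{Br11}). The operator $A$ is self-adjoint and nonnegative, $I+A$ is an isomorphism from $W$, with the $H^2$ norm, onto $L^2(\Omega)$, and $W$ embeds compactly in $\mathcal C(\bar\Omega)$ since $N\le3$. The space $L^2(\Omega)$ has an orthonormal basis $(e_k)_{k\ge0}$ of eigenfunctions of $A$ with $e_0$ constant. In particular, $\overline{e_k}=0$ for $k\ge1$, and the Fourier series of any $w\in W$ converges to $w$ in $W$.

Because $g\in\mathcal C^2(\RR)$ and $W$ embeds in $\mathcal C(\bar\Omega)$, the map $w\mapsto Aw+g(w)$ is of class $\mathcal C^2$ from $W$ to $L^2(\Omega)$. Hence $E\in\mathcal C^2(W)$, with
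\begin{equation}\label{b1}
DE(w)\varphi=\langle Aw+g(w),\,A\varphi+g'(w)\varphi\rangle,\qquad w,\varphi\in W.
\end{equation}

\begin{lemma}\label{le:ell}
Every $w\in W$ satisfies $\|Aw\|_2\le\sqrt{2E(w)}+L\|w\|_2$.
\end{lemma}

\begin{proof}
As $w$ is bounded, $g(w)\in H^1(\Omega)$. Integration by parts and \eqref{a5} give
\[
\langle Aw+g(w)+Lw,\,Aw\rangle=\|Aw\|_2^2+\int_\Omega\left(g'(w)+L\right)|\nabla w|^2\,dx\ge\|Aw\|_2^2,
\]
and the left-hand side is at most $\big(\sqrt{2E(w)}+L\|w\|_2\big)\|Aw\|_2$.
\end{proof}

\subsection{Space discretization}\label{sec:sd}

For $n\ge1$ and $c\in\RR^n$, let $E_n(c):=E(\alpha+\sum_{k=1}^nc_ke_k)$. Since $E_n\in\mathcal C^2(\RR^n)$, the Cauchy problem
\[
c'=-\nabla E_n(c),\qquad c_k(0)=\langle v_0,e_k\rangle,\quad 1\le k\le n,
\]
has a unique maximal solution. Set $v_n:=\alpha+\sum_{k=1}^nc_ke_k$ and $\mu_n:=Av_n+g(v_n)$. Then $\overline{v_n}=\alpha$ and, by \eqref{b1},
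\begin{equation}\label{c1}
\langle\partial_tv_n,e_k\rangle=-\langle\mu_n,\,Ae_k+g'(v_n)e_k\rangle,\qquad 1\le k\le n.
\end{equation}
The functions $v_n(0)$ are the partial Fourier sums of $v_0$, so they converge to $v_0$ in $W$. Thus $E(v_n(0))\to E(v_0)$, and $M:=\sup_nE(v_n(0))$ is finite.

\begin{lemma}\label{le:est}
Each $v_n$ is defined on $[0,\infty)$ and, for $0\le s\le t$,
\begin{gather}
E(v_n(t))+\int_0^t\|\partial_tv_n\|_2^2\,d\tau=E(v_n(0)),\label{c2}\\
\|v_n(t)-v_n(s)\|_2\le\sqrt{M(t-s)}.\label{c3}
\end{gather}
For every $T>0$, the set $\{v_n(t):n\ge1,\ 0\le t\le T\}$ is bounded in $W$.
\end{lemma}

\begin{proof}
On the interval of existence, $\frac{d}{dt}E_n(c)=-|c'|^2=-\|\partial_tv_n\|_2^2$, which is \eqref{c2}. Since $E\ge0$, the Cauchy--Schwarz inequality gives \eqref{c3}, so $c$ cannot blow up in finite time. For $t\le T$ we now have $E(v_n(t))\le M$ and $\|v_n(t)\|_2\le\|v_0\|_2+\sqrt{MT}$. Lemma~\ref{le:ell} then yields the bound in $W$.
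\end{proof}

\subsection{Convergence}\label{sec:cv}

Bounded subsets of $W$ are relatively compact in $L^2(\Omega)$. By Lemma~\ref{le:est} and the Arzel\`a--Ascoli theorem, a subsequence, still written $(v_n)$, converges to some $v$ in $\mathcal C([0,T];L^2(\Omega))$ for every $T>0$. Clearly $v(0)=v_0$ and $\overline v=\alpha$. By \eqref{c2}, $(\partial_tv_n)$ is bounded in $L^2(0,\infty;L^2(\Omega))$, so it converges weakly in this space to $\partial_tv$.

Fix any $t\ge0$. The sequence $(v_n(t))$ is bounded in $W$ and tends to $v(t)$ in $L^2(\Omega)$. Without further extraction, it therefore converges to $v(t)$ weakly in $W$, and hence uniformly on $\bar\Omega$. It follows that $v(t)\in W_\alpha$ and
\begin{equation}\label{c4}
\begin{aligned}
\mu_n(t)&\rightharpoonup\mu(t):=Av(t)+g(v(t))&&\text{in }L^2(\Omega),\\
g'(v_n(t))&\to g'(v(t))&&\text{in }\mathcal C(\bar\Omega).
\end{aligned}
\end{equation}
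Lemma~\ref{le:est} and the weak lower semicontinuity of norms give $v\in L^\infty(0,T;W_\alpha)$ for all $T>0$, as well as
\begin{equation}\label{c5}
E(v(t))+\int_0^t\|\partial_tv\|_2^2\,d\tau\le E(v_0)\qquad\text{for every }t\ge0.
\end{equation}

Now fix $k\ge1$ and let $n\to\infty$ in \eqref{c1}. The left-hand side converges weakly in $L^2(0,T)$. The right-hand side is uniformly bounded on $[0,T]$ by Lemma~\ref{le:est}, and converges pointwise by \eqref{c4}. Hence
\[
\langle\partial_tv,e_k\rangle=-\langle\mu,\,Ae_k+g'(v)e_k\rangle\qquad\text{for a.e. }t>0.
\]
Since $\overline{e_k}=0$, this can be written as
\[
\langle\mu,Ae_k\rangle=\langle h,e_k\rangle,\qquad
h:=-\partial_tv-g'(v)\,\mu+\overline{g'(v)\,\mu}\in L^2(0,T;L^2(\Omega)).
\]
The last identity also holds for $k=0$, because $Ae_0=0$ and $\overline h=0$. So $\mu$ and $(I+A)^{-1}(\mu+h)$ have the same Fourier coefficients for a.e.\ $t$, that is,
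\[
\mu=(I+A)^{-1}(\mu+h)\in L^2(0,T;W).
\]
In particular $A\mu=h$, which is \eqref{a1}. We have obtained a solution of \eqref{a1}--\eqref{a4} with the regularity \eqref{a6}. By \eqref{a1}, the integrand in \eqref{a8} equals $\|\partial_tv\|_2^2$, so \eqref{a8} follows from \eqref{c5}.

\section{Uniqueness}\label{sec:un}

Suppose that $(v_1,\mu_1)$ and $(v_2,\mu_2)$ both satisfy \eqref{a1}--\eqref{a4} and \eqref{a6}, and put $z:=v_1-v_2$. Given $T>0$, there is $R>0$ such that $|v_i|\le R$ a.e.\ in $(0,T)\times\Omega$ for $i=1,2$. Equation \eqref{a1} then shows that $\partial_tv_i\in L^2(0,T;L^2(\Omega))$. With $K:=\max_{[-R,R]}|g''|$, Taylor's formula at $v_i$ gives
\[
g'(v_i)\,z=g(v_1)-g(v_2)+r_i,\qquad |r_i|\le\frac K2\,z^2,\qquad i=1,2.
\]
For a.e.\ $t$, the function $z(t)$ lies in $W$ and has zero average. Testing \eqref{a1} with it, we get
\[
\langle\partial_tv_i,z\rangle=-\langle\mu_i,\,Az+g'(v_i)z\rangle=-\langle\mu_i,\,\mu_1-\mu_2+r_i\rangle,\qquad i=1,2.
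\]
Subtracting these two identities yields
\begin{align*}
\frac12\frac{d}{dt}\|z\|_2^2+\|\mu_1-\mu_2\|_2^2&=\langle\mu_2,r_2\rangle-\langle\mu_1,r_1\rangle\\
&\le\frac K2\left(\|\mu_1\|_\infty+\|\mu_2\|_\infty\right)\|z\|_2^2.
\end{align*}
The factor in parentheses is integrable on $(0,T)$, since $\mu_i\in L^2(0,T;W)$. As $z(0)=0$, Gronwall's lemma gives $z=0$.

Only \eqref{a7} is left. Let $0\le s\le t$. We saw in Subsection~\ref{sec:cv} that $v(s)\in W_\alpha$, and $v(s+\cdot)$ is a solution in the class \eqref{a6} with initial value $v(s)$. By uniqueness, it is the solution that Section~\ref{sec:ex} constructs from this initial value. Applying \eqref{c5} to it at time $t-s$ gives $E(v(t))\le E(v(s))$. Theorem~\ref{th:main} is proved.\qed

\end{document}
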